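\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\An}{A_n}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dR}{\mathrm{dR}}

\numberwithin{equation}{section}

\title{Lifts of endomorphisms of Weyl algebras\\ modulo all powers of $p$}
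\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a perfect field of characteristic $p>0$. We prove, for every $m\geq1$, that an endomorphism $\varphi$ of the Weyl algebra $\An(k)$ lifts to $\An(W_{m+1}(k))$ if and only if its restriction to the center lifts to a Poisson morphism over $W_m(k)$. The condition can be read off from the coefficients of one polynomial $1$-form. If it holds for all $m$, then $\varphi$ has a compatible system of lifts whose degrees grow at most linearly. This is always the case when $\deg(\varphi)<p$, a bound which is optimal for all $n$ and all odd $p$.
\end{abstract}

\section*{Introduction}

Fix a perfect field $k$ of characteristic $p>0$, and write $W_m$ for its ring of Witt vectors of length $m$ and $W=W_\infty$ for the full Witt ring. The Weyl algebra $\An(k)$ has generators $z_1,\dots,z_{2n}$, where $[z_{n+l},z_l]=1$ for $l=1,\dots,n$ and all other pairs of generators commute. The elements $x_i=z_i^p$ generate its center $Z$, a polynomial ring which carries the standard Poisson bracket. Every $k$-algebra endomorphism $\varphi$ of $\An(k)$ restricts to an endomorphism $\varphi_Z$ of $Z$.

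Belov-Kanel and Kontsevich \cite{BKK07} saw that $\varphi_Z$ respects the bracket when $\varphi$ lifts modulo $p^2$, and Tsuchimoto \cite{Ts05} reached the same conclusion for $\deg(\varphi)<p/2$. Lauritzen and Thomsen \cite[Thm.~2.7]{LT1} proved that $\varphi$ lifts to $\An(W_2)$ exactly when $\varphi_Z$ is a Poisson morphism, and they relaxed the degree bound to $\deg(\varphi)<p$. In \cite{LT2} they extended the criterion to first order lifts of Azumaya algebras. They also gave an endomorphism for $p=2$ which lifts to $W_2$ but not to $W_3$, asked for criteria beyond $W_2$, and suggested that the de Rham--Witt complex should be involved \cite[Remark~4.7]{LT2}.

Here we determine how far an arbitrary endomorphism lifts. The answer is contained in the $1$-form
\begin{equation}\label{beta}
\beta=\sum_{l=1}^n\bigl(\varphi(x_{n+l})\,d\varphi(x_l)-x_{n+l}\,dx_l\bigr)\in\Omega^1_{Z/k}.
\end{equation}
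Let $\Ca$ be the Cartier operator. For all $n$, $p$ and $m\geq1$, we show that the following are equivalent (Theorem~\ref{main}).
\begin{enumerate}[(i)]
\item $\varphi$ lifts to an endomorphism of $\An(W_{m+1})$.
\item $\varphi_Z$ lifts to a Poisson endomorphism of $W_m[x_1,\dots,x_{2n}]$.
\item The forms $\beta,\Ca\beta,\dots,\Ca^{m-1}\beta$ are closed.
\end{enumerate}
The case $m=1$ is the theorem of Lauritzen and Thomsen, which we use in the proof. We also settle the lifting problem over every complete Noetherian local ring with residue field $k$: only the characteristic of the ring matters. In particular, an endomorphism which lifts to each $W_m$ lifts to the $p$-adic completion of $\An(W)$. The lift can even be chosen overconvergent, with degree $O(m)$ modulo $p^m$ (Theorem~\ref{growth}).

Our method is to view a lift as a bimodule, which at the generic point of $Z$ becomes a connection of rank one. The bimodule of an endomorphism is a familiar tool, see \cite{BKK05,LTgraph}. The closest precedent for our use of it is the work of Dodd \cite[\S4]{Dodd}, who reduces the local lifting theory of splitting bundles on a smooth Lagrangian to that of the trivial connection. Here the connection is used to construct global lifts. The center and Hochschild cohomology of $\An(W_m)$ were described by Stewart and Vologodsky \cite{SV} and Tikaradze \cite{Tik}. We will not need these descriptions.

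In \S\ref{last} we deduce optimal degree bounds. If $\varphi$ lifts to $W_m$ and $\deg(\varphi)<p^m$, then it lifts to the $p$-adic completion of $\An(W)$. Thus the hypothesis $\deg(\varphi)<p$ of \cite{LT1} already gives lifts of all orders.

\section{Notation}\label{notation}

Put $N=2n$, $A=\An(k)$ and $\omega_{i,j}=[z_i,z_j]$, so that $\{x_i,x_j\}=-\omega_{i,j}$. We fix $\varphi$ and write
$$
u_i=\varphi(z_i),\qquad F_i=u_i^p=\varphi(x_i).
$$
Degrees in Weyl algebras are total degrees in the $z_i$, and $\deg(\varphi)=\max_i\deg(u_i)$. For $b\in\ZZ^N$ we put $|b|=b_1+\dots+b_N$, and $\NN$ includes $0$.

Let $S=k[y_1,\dots,y_N]$, viewed as an extension of $Z$ by $y_i^p=x_i$. The fraction fields of $Z$ and $S$ are denoted by $K$ and $E$. Taking $p$-th roots gives a field isomorphism $\rho\colon K\to E$ with $\rho(x_i)=y_i$.

A \emph{test ring} is an Artinian local ring $(R,\mm)$ with residue field $k$. It is a $W$-algebra in a canonical way. A \emph{lift over $R$} is an $R$-algebra endomorphism $\Phi$ of $\An(R)$ reducing to $\varphi$. Equivalently, it is a tuple $U_i=\Phi(z_i)$ which lifts the $u_i$ and satisfies $[U_i,U_j]=\omega_{i,j}$.

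\subsection{The obstruction complex}\label{complex}

We recall the setup of \cite[\S2.1]{LT1}. The ordered monomials $u^a$ with $0\le a_i<p$ form a $Z$-basis of $A$ \cite[Cor.~2]{Ts03}. The same then holds for the monomials in $\hat u_l=-u_{n+l}$, $\hat u_{n+l}=u_l$, and we have $[u_i,\hat u_j]=\delta_{i,j}$. Hence the complex
$$
A\otimes_k\textstyle\bigwedge^\bullet k^N,\qquad d=\sum_i\ad(u_i)\,\varepsilon_i\wedge{},
$$
is isomorphic to the tensor product over $k$ of $Z$ and the de Rham complex of $k[y]/(y_1^p,\dots,y_N^p)$. Its cohomology $H^\bullet$ is free over $Z$. We have $H^0=Z$, and bases of $H^1$ and $H^2$ are given by
\begin{equation}\label{bases}
\hat u_i^{\,p-1}\varepsilon_i\qquad\text{and}\qquad \hat u_i^{\,p-1}\hat u_j^{\,p-1}\varepsilon_i\wedge\varepsilon_j\quad(i<j).
\end{equation}

Let $\Phi$ be a lift over $W_s$, and choose $\tilde U_i\in\An(W_{s+1})$ above $U_i$. Then
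$$
[\tilde U_i,\tilde U_j]=\omega_{i,j}+p^su_{ij},\qquad u_{ij}\in A,
$$
and $(u_{ij})$ is a cocycle by the Jacobi identity. Replacing $\tilde U$ by $\tilde U+p^sv$ adds $dv$ to it. So its class $o(\Phi)\in H^2$ vanishes if and only if $\Phi$ extends to $W_{s+1}$, and any two extensions differ by $p^s$ times a $1$-cocycle.

\subsection{Coefficients of differential forms}\label{forms}

For a test ring $R$, let $\OO_R$ be the localization of $R[y_1,\dots,y_N]$ at the prime ideal generated by $\mm$. Thus $\OO_k=E$. We expand at infinity, in the ring
$$
\Lambda_R=R((w_N))\cdots((w_2))((w_1)),\qquad w_1=1/y_1,\quad w_i=y_i/y_1\quad(i\geq2).
$$
This ring is local with maximal ideal $\mm\Lambda_R$, so it receives a map from $\OO_R$, compatible with partial derivatives. Its elements are series $\sum_{b\in\ZZ^N}g_by^b$ in which $|b|$ is bounded above. The largest $|b|$ that occurs is called the degree.

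Identify the standard basis $e_i$ of $R^N$ with $dy_i/y_i$. A $j$-form then has an expansion $\theta=\sum_by^b\theta_b$ with $\theta_b\in\bigwedge^jR^N$, and
$$
(d\theta)_b=b\wedge\theta_b.
$$
If $\theta$ has polynomial coefficients, then $\theta_b=0$ unless $b\in\NN^N$, and $\theta_b$ involves only those $e_i$ for which $b_i>0$.

For a closed form $\theta$ over $E$, the Cartier operator is given by
\begin{equation}\label{cartier}
(\Ca\theta)_b=\theta_{pb}^{1/p},
\end{equation}
with the root taken entrywise. By Cartier's theorem \cite[Thm.~7.2]{Katz}, $\theta$ is exact if and only if $\Ca\theta=0$, and $H^j_\dR(E)$ has a $K$-basis consisting of the products of $j$ of the forms $y_i^{p-1}dy_i$. We call a class \emph{polynomial} if it lies in the $Z$-span of this basis, that is, if it comes from $H^j_\dR(S)$. If $dT_1,\dots,dT_N$ is a basis of $\Omega^1_E$, then closed $1$-forms also satisfy
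\begin{equation}\label{cartier2}
\Ca\Bigl(\sum_i\alpha_i\,dT_i\Bigr)=-\sum_i\Bigl(\frac{\partial^{p-1}\alpha_i}{\partial T_i^{p-1}}\Bigr)^{1/p}dT_i.
\end{equation}

For $b\neq0$, write $b=p^{\ord(b)}b'$ with $b'\notin p\ZZ^N$. For a $1$-form $\alpha$ over $E$ we define
$$
\delta_b(\alpha)=b'\wedge\alpha_b\in\textstyle\bigwedge^2k^N,\qquad
\nu(\alpha)=\inf\{\ord(b): b\neq0,\ \delta_b(\alpha)\neq0\}\in\NN\cup\{\infty\}.
$$
All $\delta_b$ vanish on exact forms. The form $\alpha$ is closed if and only if $\nu(\alpha)\geq1$, and in that case $\nu(\Ca\alpha)=\nu(\alpha)-1$. Therefore
\begin{equation}\label{iterated}
\alpha,\Ca\alpha,\dots,\Ca^{m-1}\alpha\text{ are closed}\iff\nu(\alpha)\geq m.
\end{equation}
We use the same notation for forms in the variables $x_i$. Note that $\nu(\rho\beta)=\nu(\beta)$.

\begin{lemma}\label{vector}
Let $R$ be a local ring with residue field $k$, and let $0\neq b\in\ZZ^N$. A vector $a\in k^N$ has a lift $\tilde a\in R^N$ with $b\wedge\tilde a=0$ if and only if $p^{\ord(b)}R=0$ or $b'\wedge a=0$.
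\end{lemma}

\begin{proof}
In the first case any lift will do. In the second, $a=\mu b'$ and it suffices to lift $\mu$. Conversely, if $p^{\ord(b)}\,b'\wedge\tilde a=0$ and $p^{\ord(b)}\neq0$ in $R$, then no entry of $b'\wedge\tilde a$ is a unit.
\end{proof}

\begin{proposition}\label{poisson}
For $m\geq1$, the morphism $\varphi_Z$ lifts to a Poisson endomorphism of $W_m[x_1,\dots,x_N]$ if and only if $\nu(\beta)\geq m$.
\end{proposition}

\begin{proof}
Given lifts $\tilde F_i\in W_m[x]$ of the $F_i$, define $\beta(\tilde F)$ by the formula \eqref{beta}. The map $x_i\mapsto\tilde F_i$ is Poisson if and only if it preserves $\sum_ldx_{n+l}\wedge dx_l$, that is, if and only if $\beta(\tilde F)$ is closed. By Lemma~\ref{vector} this forces $\nu(\beta)\geq m$.

Conversely, if $\nu(\beta)\geq m$, the same lemma gives a closed polynomial lift $\tilde\beta$ of $\beta$ over $W_m$. Moreover $\varphi_Z$ is Poisson, so the $dF_i$ form a basis of $\Omega^1_{Z/k}$. Suppose that $\beta(\tilde F)-\tilde\beta$ is exact modulo $p^j$, as it is for $j=1$. Modulo $p^{j+1}$ and exact forms, replacing $\tilde F_i$ by $\tilde F_i+p^jG_i$ changes $\beta(\tilde F)$ by
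$$
p^j\sum_l(G_{n+l}\,dF_l-G_l\,dF_{n+l}),
$$
which can be $p^j$ times any $1$-form. By induction we can make $\beta(\tilde F)-\tilde\beta$ exact over $W_m$.
\end{proof}

\section{Lifts as connections}\label{connections}

In this section we assume that $\varphi_Z$ is a Poisson morphism, so that $d\beta=0$.

\subsection{The connection attached to a lift}

Put $D_R=\An(R)\otimes_R\An(R)^{\mathrm{op}}$. A lift $\Phi$ over $R$ turns $M_\Phi=\An(R)$ into a left $D_R$-module by $(a\otimes a')\cdot g=\Phi(a)ga'$. The ring $D_R$ is the $N$-th Weyl algebra. Indeed,
$$
(z_l\otimes1,\ z_{n+l}\otimes1),\qquad(1\otimes z_l,\ -1\otimes z_{n+l}),\qquad l=1,\dots,n,
$$
are $N$ mutually commuting pairs $(t_i,\partial_i)$ with $[\partial_i,t_i]=1$. We are free to \emph{switch} a pair, by which we mean replacing it by $(\partial_i,-t_i)$. On $M_\varphi$, the operators $t_i^p$ and $\partial_i^p$ are multiplications by elements $\tau_i$ and $\sigma_i$ of $Z$.

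The next lemma is the standard fact that a Lagrangian subspace is transversal to some coordinate Lagrangian.

\begin{lemma}\label{switch}
For every choice of switches, the form $\sum_i\sigma_i\,d\tau_i-\beta$ is exact. For some choice, $d\tau_1,\dots,d\tau_N$ is a basis of $\Omega^1_K$.
\end{lemma}

\begin{proof}
Before switching we have $\sum\sigma_i\,d\tau_i=\beta$, and a switch subtracts $d(\sigma_i\tau_i)$. In particular $\sum d\sigma_i\wedge d\tau_i=0$. Choose a maximal set $I$ such that the $d\tau_i$, $i\in I$, are linearly independent over $K$. Let $X$ be a derivation of $K$ which kills $\tau_i$ for $i\in I$ and $\sigma_i$ for $i\notin I$. Then $X$ kills every $\tau_i$, and contracting with $X$ gives $\sum_{i\in I}X(\sigma_i)\,d\tau_i=0$. So $X$ kills every $\sigma_i$ too. Up to sign, the $x_i$ occur among the $\tau_i$ and $\sigma_i$, and hence $X=0$. It is therefore enough to switch the pairs outside $I$.
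\end{proof}

Fix such a choice, and fix lifts $T_i\in W[y]$ of $\rho(\tau_i)\in S$. Their Jacobian determinant is a unit in $\OO_R$. Thus $t_i\mapsto T_i$ makes $\OO_R$ formally \'etale over $R[t_1,\dots,t_N]$, and the derivations $\partial/\partial T_i$ of $\OO_R$ are defined. Let $\DD_R$ be the ring obtained from $\OO_R$ by adjoining commuting variables $\partial_i$ with $[\partial_i,g]=\partial g/\partial T_i$. There is a natural homomorphism $D_R\to\DD_R$.

Let $q$ be a power of $p$ which vanishes in $R$. The subring $Z_q=R[z_1^q,\dots,z_N^q]$ of $\An(R)$ is central, and we let it act on $M_\Phi$ from the right. Denote by $M'_\Phi$ the localization of $M_\Phi$ at the elements of $Z_q$ which are nonzero modulo $\mm$. This $D_R$-module is flat over $R$ and reduces to $M'_\varphi=A\otimes_ZK$. It does not depend on $q$, since an endomorphism of a flat $R$-module is bijective as soon as it is so modulo $\mm$.

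\begin{proposition}\label{rankone}
The action of $D_R$ on $M'_\Phi$ extends canonically to $\DD_R$, and $M'_\Phi$ is free over $\OO_R$ with basis $1$. Define $\gamma_i\in\OO_R$ by $\partial_i\cdot1=\gamma_i\cdot1$. Then
$$
\gamma(\Phi)=\sum_i\gamma_i\,dT_i
$$
is a closed form, whose formation commutes with passing to quotients of $R$.
\end{proposition}

\begin{proof}
Suppose first that $R=k$. The $\tau_i$ form a $p$-basis of $K$, so $E=K[t]/(t_i^p-\tau_i)$ with $t_i=T_i$. Hence $M'_\varphi$ is a vector space over $E$. Both $E$ and $M'_\varphi$ have dimension $p^N$ over $K$, so $M'_\varphi=E\cdot1$.

In general, let $B$ be the commutative ring of operators on $M'_\Phi$ generated by the $t_i$ and the localization of $Z_q$. The field $K$ is generated by $K^{q/p}$ and the $\tau_i$, so $B$ acts on $M'_\varphi$ through all of $E$. As $\mm$ is nilpotent, it follows that $M'_\Phi=B\cdot1$. Since $B$ is commutative and acts faithfully, the map $B\to M'_\Phi$, $g\mapsto g\cdot1$, is bijective. Thus $B$ is flat over $R$ and $B/\mm B=E$. By formal \'etaleness, the identity of $E$ lifts uniquely to an $R[t]$-algebra homomorphism $\OO_R\to B$, and this is an isomorphism by flatness. Enlarging $q$ replaces $B$ by a subring which still maps onto $M'_\Phi$, so it does not change $B$. Uniqueness now gives the compatibility with quotients of $R$.

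The operator $\partial_i$ commutes with $Z_q$, and $[\partial_i,t_j]=\delta_{i,j}$. So $\ad(\partial_i)$ preserves $B$ and equals $\partial/\partial T_i$ on it. Hence $\partial_i$ acts on $M'_\Phi\cong\OO_R$ as $\partial/\partial T_i+\gamma_i$. These operators commute, which means that $d\gamma(\Phi)=0$.
\end{proof}

\begin{corollary}\label{shift}
We have $\nu(\gamma(\varphi))=\nu(\beta)+1$.
\end{corollary}

\begin{proof}
Write $\gamma=\gamma(\varphi)$. Jacobson's formula for $(\partial/\partial T_i+\gamma_i)^p$ gives
$$
\sigma_i=\gamma_i^p+\frac{\partial^{p-1}\gamma_i}{\partial T_i^{p-1}}.
$$
By \eqref{cartier2} this says that $\gamma-\Ca\gamma=\rho(\sum\sigma_i\,d\tau_i)$. Lemma~\ref{switch} then yields $\nu(\beta)=\nu(\gamma-\Ca\gamma)$. Since $\nu(\Ca\gamma)=\nu(\gamma)-1$, the right-hand side is $\nu(\gamma)-1$, whether $\nu(\gamma)$ is finite or not.
\end{proof}

\subsection{Comparison of obstructions}

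Let $\Phi$ be a lift over $W_s$, and lift $\gamma(\Phi)$ to a form $\tilde\gamma$ over $\OO_{W_{s+1}}$. Then $d\tilde\gamma=p^s\theta$ for a closed $2$-form $\theta$ over $E$. Its class $\theta(\Phi)\in H^2_\dR(E)$ does not depend on $\tilde\gamma$. We now compare it with $o(\Phi)$.

\begin{proposition}\label{compare}
There are $K$-linear isomorphisms $f^*\colon H^j_\dR(E)\to K\otimes_ZH^j$, for $j=1,2$, with the following properties.
\begin{enumerate}[\rm(a)]
\item The polynomial classes are mapped onto $H^j$.
\item If $\Phi$ is a lift over $W_s$, then $f^*\theta(\Phi)=o(\Phi)$.
\item If $\Phi'$ and $\Phi''$ are lifts over $W_{s+1}$ with $U''=U'+p^sv$, then $\gamma(\Phi'')=\gamma(\Phi')+p^s\alpha$, where $\alpha$ is closed and $f^*[\alpha]=[v]$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a lift $\Phi$ over $R$, put
$$
\xi_i=z_i\otimes1-1\otimes U_i\in D_R,\qquad \zeta_i=\partial_i-\gamma_i\in\DD_R.
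$$
The $\xi_i$ commute and kill $1\in M_\Phi$. Their monomials form a basis of $D_R$ as a left module over $1\otimes\An(R)^{\mathrm{op}}$. Hence the Koszul complex $P_\bullet=D_R\otimes\bigwedge^\bullet R^N$, formed with right multiplication by the $\xi_i$, is a free resolution of $M_\Phi$. In the same way the $\zeta_i$ give a free resolution $Q_\bullet$ of $M'_\Phi$ over $\DD_R$. The complex $\Hom_{D_R}(P_\bullet,M_\Phi)$ is $\An(R)\otimes\bigwedge^\bullet R^N$ with the differential defined by the $\ad(U_i)$, while $\Hom_{\DD_R}(Q_\bullet,M'_\Phi)$ is the de Rham complex of $\OO_R$.

Choose a $D_R$-linear chain map $f\colon P_\bullet\to Q_\bullet$ over $M_\Phi\to M'_\Phi$ with $f_0(1)=1$. We obtain maps of complexes
\begin{equation}\label{three}
\Hom_{D_R}(P_\bullet,M_\Phi)\longrightarrow\Hom_{D_R}(P_\bullet,M'_\Phi)\longleftarrow\Hom_{\DD_R}(Q_\bullet,M'_\Phi).
\end{equation}
For $R=k$, the middle complex has cohomology $K\otimes_ZH^\bullet$. We define $f^*$ as the map on cohomology induced by the right-hand arrow. It is $K$-linear, and in degree $0$ it is the identity of $K$. For any $\Phi$, the reduction of $f$ modulo $\mm$ induces this same map, because such chain maps are unique up to homotopy.

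(a) By \cite[Thm.~2.7]{LT1} there is a lift over $W_2$. For this lift the complexes in \eqref{three} are flat over $W_2$, so the maps induced on cohomology modulo $p$ commute with the Bockstein operators. In the de Rham complex the Bockstein operator preserves polynomial classes, and it sends
$$
y_i^p\mapsto y_i^{p-1}dy_i,\qquad y_i^py_j^{p-1}dy_j\mapsto y_i^{p-1}y_j^{p-1}dy_i\wedge dy_j\quad(i<j).
$$
In the left-hand complex the same formulas hold with $\hat u_i$ and $\varepsilon_i$ in place of $y_i$ and $dy_i$, since the relations $[u_i,\hat u_j]=\delta_{i,j}$ lift to $W_2$. So for $j=1,2$, the polynomial classes of degree $j$ are the $Z$-span of the Bocksteins of those of degree $j-1$. By \eqref{bases}, $H^j$ is obtained from $H^{j-1}$ in the same way. Starting in degree $0$, we obtain (a). It follows that $f^*$ is surjective, and it is bijective because both sides have dimension $\binom Nj$.

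(b) Lift the $U_i$, the $\gamma_i$ and $f$ to $W_{s+1}$, keeping $f_0(1)=1$. We use tildes for the lifts and for the resulting Koszul maps. The compositions $\tilde d_P^{\,2}$ and $\tilde d_Q^{\,2}$ send the basis element indexed by $i<j$ to
$$
[\tilde\xi_i,\tilde\xi_j]=-p^s(1\otimes u_{ij})\qquad\text{and}\qquad[\tilde\zeta_i,\tilde\zeta_j]=-p^s\theta_{ij},
$$
where $\theta=\sum_{i<j}\theta_{ij}\,dT_i\wedge dT_j$. Write $\tilde d_Q\tilde f_j-\tilde f_{j-1}\tilde d_P=p^sh_j$. Then
$$
\tilde d_Q^{\,2}\tilde f_2-\tilde f_0\tilde d_P^{\,2}=p^s(d_Qh_2+h_1d_P).
$$
Divide by $p^s$ and compose with the augmentation $Q_0\to M'_\varphi$, which kills the image of $d_Q$. The result says that $f_2^*\theta$ and $(u_{ij})$ differ by a coboundary.

(c) The two forms are closed and agree modulo $p^s$, so $\alpha$ exists and is closed. Write $\alpha=\sum\alpha_j\,dT_j$. The map $f_1$ for $\Phi'$ is given by identities $\xi'_i=\sum_jf_{ij}\zeta'_j$ in $\DD_{W_{s+1}}$. Applying them to $1\in M'_{\Phi''}$ gives
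$$
p^sv_i=p^s\sum_jf_{ij}\cdot(\alpha_j\cdot1),
$$
that is, $v=f_1^*\alpha$.
\end{proof}

\section{The lifting criterion}

\subsection{Existence of lifts}

A lift over $W_s$ can be obstructed even if $\varphi$ itself lifts much further, so each step has to be chosen with the later ones in mind. Assume that $\varphi_Z$ is Poisson, and let $s\leq m\leq\infty$. We call a lift $\Phi$ over $W_s$ \emph{$m$-admissible} if every coefficient $\gamma(\Phi)_b\in W_s^N$ has a lift $\Gamma_b\in W_m^N$ with $b\wedge\Gamma_b=0$.

\begin{proposition}\label{step}
For $s<m\leq\infty$, every $m$-admissible lift $\Phi$ over $W_s$ has an $m$-admissible extension over $W_{s+1}$.
\end{proposition}

\begin{proof}
We use induction on $m-s$, treating $m=\infty$ last. We may thus assume that an $m'$-admissible lift over $W_{s'}$ extends to $W_{m'}$ whenever $m'-s'$ is finite and smaller than $m-s$. Fix the vectors $\Gamma_b$, taking $\Gamma_b=0$ when $\gamma(\Phi)_b=0$.

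Let $\tilde\gamma$ and $\theta$ be as in the definition of $\theta(\Phi)$. For $b\in p\ZZ^N$ we have
$$
p^s\theta_b=b\wedge(\tilde\gamma_b-\Gamma_b)=0\qquad\text{over }W_{s+1},
$$
because $\tilde\gamma_b\equiv\Gamma_b$ modulo $p^s$. Hence $\Ca\theta=0$ and $\theta(\Phi)=0$. By Proposition~\ref{compare}(b), $\Phi$ has an extension $\Phi'$ over $W_{s+1}$. Write
$$
\gamma(\Phi')_b=\Gamma_b+p^s\alpha_b,\qquad\alpha_b\in k^N,
$$
and consider the set
$$
\Sigma(\Phi')=\{b\neq0:\ \ord(b)<m-s,\ b'\wedge\alpha_b\neq0\}.
$$
Since $\alpha_b=0$ for large $|b|$, the set $\Sigma(\Phi')\cap\NN^N$ is finite. If $1\le j\leq m-s$ and $\Sigma(\Phi')$ has no element with $\ord(b)<j$, then $\Phi'$ is $(s+j)$-admissible. To see this, apply Lemma~\ref{vector} over $W_j$ to each $\alpha_b$. In particular, we are done if $\Sigma(\Phi')$ is empty.

Otherwise, let $j<m-s$ be the least value of $\ord$ on $\Sigma(\Phi')$, and let $\Sigma_j$ be the subset on which it is attained. We have $j\geq1$, because $\gamma(\Phi')$ is closed. Now $\Phi'$ is $(s+j)$-admissible, so by induction it extends to a lift $\Psi$ over $W_{s+j}$. Let $\tilde\gamma$ be a lift of $\gamma(\Psi)$ to $W_{s+j+1}$. Its coefficients are $\Gamma_b+p^s\tilde\alpha_b$, where $\tilde\alpha_b$ lifts $\alpha_b$. Consequently
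$$
(d\tilde\gamma)_b=p^{s+j}\,b'\wedge\alpha_b\qquad\text{when }\ord(b)=j.
$$
The class $\theta(\Psi)$ is polynomial by Proposition~\ref{compare}(a) and (b), and exact forms have no coefficients in $p\ZZ^N$. So the $b'\wedge\alpha_b$ with $\ord(b)=j$ are coefficients of a polynomial $2$-form. This shows that $\Sigma_j$ is a finite subset of $\NN^N$.

Moreover, if $b\in\Sigma_j$ and $b_l=0$, then $b'\wedge\alpha_b$ does not involve $e_l$. Choose $i$ with $p\nmid b'_i$. The coefficient of $e_i\wedge e_l$ is $b'_i\alpha_{b,l}$, and so $\alpha_{b,l}=0$. Therefore
$$
a=\sum_{b\in\Sigma_j}y^b\alpha_b
$$
is a polynomial $1$-form, and it is closed because $j\geq1$. By Proposition~\ref{compare}(a) and (c), there is an extension $\Phi''$ of $\Phi$ with
$$
\gamma(\Phi'')=\gamma(\Phi')-p^s(a+dg)
$$
for some $g\in E$. Then $\Sigma(\Phi'')=\Sigma(\Phi')\setminus\Sigma_j$. Each repetition of this step removes a nonempty part of the finite set $\Sigma(\Phi')\cap\NN^N$. After finitely many steps we must therefore reach an extension for which $\Sigma$ is empty.
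\end{proof}

We now drop the assumption on $\varphi_Z$. The following is the argument of Belov-Kanel and Kontsevich \cite{BKK07}, in the form that we need.

\begin{lemma}\label{necessary}
If $\varphi$ has a lift $\Phi$ over a test ring $R$ with $pR\neq0$, then $\varphi_Z$ is Poisson.
\end{lemma}

\begin{proof}
By Nakayama's lemma we may pass to $R/p\mm$. Then $p^2=0$ and $p\An(R)\cong A$. The algebra $\An(R/pR)$ is generated over its center $(R/pR)[z_1^p,\dots,z_N^p]$ by the $U_j$, since this is true modulo $\mm$. As $U_i^p$ commutes with every $U_j$ modulo $p$, it is central modulo $p$. Hence $U_i^p=\tilde F_i(z_1^p,\dots,z_N^p)+pa_i$, where $\tilde F_i$ lifts $F_i$. From $[z_i^p,z_j^p]=-p\,\omega_{i,j}$ we obtain $[U_i^p,U_j^p]=p\{F_i,F_j\}$. Applying $\Phi$ to the same relation gives $[U_i^p,U_j^p]=-p\,\omega_{i,j}$. Thus $\{F_i,F_j\}=-\omega_{i,j}$.
\end{proof}

Define the \emph{lifting length} of $\varphi$ by
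$$
\ell(\varphi)=\nu(\beta)+1\in\{1,2,\dots,\infty\}.
$$
For a complete Noetherian local ring $(R,\mm)$, put $\widehat A_n(R)=\varprojlim_j\An(R/\mm^j)$.

\begin{theorem}\label{main}
Let $R$ be a complete Noetherian local ring with residue field $k$. Then $\varphi$ lifts to an $R$-algebra endomorphism of $\widehat A_n(R)$ if and only if $\ell(\varphi)=\infty$ or $p^{\ell(\varphi)}R=0$. In particular, the following are equivalent for every integer $m\geq1$.
\begin{enumerate}[\rm(i)]
\item $\varphi$ lifts to $\An(W_{m+1})$.
\item $\varphi_Z$ lifts to a Poisson endomorphism of $W_m[x_1,\dots,x_{2n}]$.
\item The forms $\beta,\Ca\beta,\dots,\Ca^{m-1}\beta$ are closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\ell=\ell(\varphi)$. If $\ell\geq2$, then $\varphi_Z$ is Poisson and $\nu(\gamma(\varphi))=\ell$ by Corollary~\ref{shift}. By Lemma~\ref{vector}, $\varphi$ is $\ell$-admissible as a lift over $W_1$. Proposition~\ref{step} then produces compatible lifts over $W_s$ for all finite $s\leq\ell$. For $\ell=1$ this last statement is trivial. Base change gives a lift to $\widehat A_n(R)$ whenever $R$ is a $W_\ell$-algebra, which proves sufficiency.

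Suppose that $\ell$ is finite, that $p^\ell R\neq0$, and that a lift $\Phi$ exists. Passing to a suitable $R/\mm^j$, we may assume that $R$ is a test ring. By Lemma~\ref{necessary}, $\varphi_Z$ is Poisson. So $\gamma(\Phi)$ is defined, and it is a closed lift of $\gamma(\varphi)$. Lemma~\ref{vector} gives $\delta_b(\gamma(\varphi))=0$ whenever $\ord(b)\leq\ell$. This contradicts $\nu(\gamma(\varphi))=\ell$.

Thus (i) is equivalent to $\nu(\beta)\geq m$. So are (ii) and (iii), by Proposition~\ref{poisson} and \eqref{iterated}.
\end{proof}

\begin{remark}
By \cite[I, Prop.~3.11]{Illusie}, the forms satisfying (iii) make up the image of the iterated Frobenius $W_{m+1}\Omega^1_Z\to\Omega^1_Z$ of the de Rham--Witt complex. So $\varphi$ lifts to $W_{m+1}$ exactly when $\beta$ lies in this image. This confirms the expectation in \cite[Remark~4.7]{LT2}.
\end{remark}

\subsection{Growth of degrees}

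When $\ell(\varphi)=\infty$, the construction can be carried out with control of the degrees.

\begin{theorem}\label{growth}
If $\ell(\varphi)=\infty$, then $\varphi$ has compatible lifts $\Phi_s$ over $W_s$, $s\geq1$, with $\deg(\Phi_s)=O(s)$.
\end{theorem}

We first express that the $\xi_i$ kill $1$. Take arbitrary $U_i\in\An(R)$ and $\gamma_i\in\Lambda_R$. Let $t_i$ and $\partial_i$ act on $\Lambda_R$ as $T_i$ and $\partial/\partial T_i+\gamma_i$, and let $1\otimes z^a$ act as the product $(1\otimes z_N)^{a_N}\cdots(1\otimes z_1)^{a_1}$. Put
$$
G_i(U,\gamma)=(z_i\otimes1-1\otimes U_i)\cdot1\in\Lambda_R.
$$
Then $G(U,\gamma(\Phi))=0$ for every lift $\Phi$. If $R=W_{s+1}$ and $(U,\gamma)$ reduces to $(u,\gamma(\varphi))$, then
\begin{equation}\label{linear}
G(U+p^sv,\gamma+p^s\alpha)=G(U,\gamma)+p^s\bigl(L(\alpha)-v\bigr).
\end{equation}
Here $L$ is a differential operator with coefficients in $E$, independent of $s$, and $A$ is embedded in $E$ through $M'_\varphi=E\cdot1$. This embedding is $Z$-linear, so it raises degrees by a bounded amount.

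\begin{lemma}\label{inverse}
There is a constant $c$ such that $\deg(\alpha)\leq c+\max\{\deg L(\alpha),\deg d\alpha\}$ for all $1$-forms $\alpha$ over $\Lambda_k$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a closed form over $E$. Then $\gamma(\varphi)+\epsilon\alpha$ defines an action of $\DD_k$ on $E[\epsilon]/(\epsilon^2)$. Applying $\xi_i=\sum_jf_{ij}\zeta_j$ to $1$ shows that $L(\alpha)=f_1^*\alpha$. If this vanishes, then $\alpha=dg$ by Proposition~\ref{compare}, and $0=f_1^*dg=([u_i,g\cdot1])_i$. Hence $g\in K$ and $\alpha=0$.

The $K$-linear map $(L,d)$ is thus injective on $\Omega^1_E$, and it has a $K$-linear left inverse. The monomials $y^a$ with $0\leq a_i<p$ form a basis both of $E$ over $K$ and of $\Lambda_k$ over $\Lambda_k^p$. So the left inverse extends $\Lambda_k^p$-linearly to $\Lambda_k$, and it raises degrees by a bounded amount.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
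Fix lifts $U_i^0\in\An(W)$ of the $u_i$, and lifts $\gamma_i^0\in W[y]_{(p)}$ of the components $\gamma_i$ of $\gamma(\varphi)$. Let $\kappa$ be a large integer. The letter $c$ will stand for finitely many constants, all independent of $s$ and $\kappa$, and we take $\kappa$ larger than each of them.

An element of $\Lambda_{W_s}$ or $\An(W_s)$ has \emph{weight} $\leq r$ if it can be written as $\sum_jp^jg_j$ with $\deg(g_j)\leq r+2\kappa j$. Weights are subadditive on products. The degree or weight of a $W$-linear operator is the amount by which it can raise degrees or weights. An operator of degree $\leq r$ has weight $\leq r$, and it has weight $\leq r-2\kappa$ if it vanishes modulo $p$.

Any fixed element of $W[y]_{(p)}$ is the sum of a series of degree $\leq c$ and a multiple of $p$ of weight $\leq c-2\kappa$. To see this, write its denominator as $h_0+ph_1$, where the nonzero coefficients of $h_0$ are units, and expand in powers of $ph_1/h_0$. The derivations $\partial/\partial T_i$ have a decomposition of the same kind.

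We construct $\infty$-admissible lifts $\Phi_s$ for which $U_i-U_i^0$ and $\gamma_i-\gamma_i^0$ have weight $\leq-\kappa$. This will prove the theorem. We start with $\Phi_1=\varphi$. Given $\Phi_s$, put $r=2\kappa(s-1)$. The differences $U_i-U^0_i$ and $\gamma_i-\gamma_i^0$ have degree $\leq r$. Lift them coefficientwise to $W_{s+1}$, keeping both bounds, and let $\tilde U$ and $\tilde\gamma$ be the resulting lifts of $U$ and $\gamma$. Call an element \emph{small} if its degree is $\leq r+c$. Over $W_{s+1}$, every element of weight $\leq c-2\kappa$ is small.

We claim that $[\tilde U_i,\tilde U_j]$, $d\tilde\gamma$ and $G(\tilde U,\tilde\gamma)$ are small. For the first two this follows by expanding around $U^0$ and $\gamma^0$: each term has either degree $\leq r+c$ or weight $\leq c-2\kappa$.

To treat $G$, note that each generator of $D_{W_{s+1}}$ acts as $X=X_0+X_1+X_2$. Here $X_0$ has degree $\leq c$, the operator $X_1$ is zero or multiplication by some $\pm(\tilde\gamma_j-\gamma_j^0)$, and $X_2$ has weight $\leq c-2\kappa$. Both $X_1$ and $X_2$ vanish modulo $p$. In particular $(z_i\otimes1)\cdot1$ is small. For $X=1\otimes z_i$ we have $X_0^p\equiv y_i^p$ modulo $p$, and therefore
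$$
X^p=y_i^p+Y_1+Y_2,
$$
where $Y_1$ has degree $\leq r+c$ and weight $\leq c-\kappa$, and $Y_2$ has weight $\leq c-2\kappa$. Write $1\otimes z^a$ as a product of such $p$-th powers and at most $N(p-1)$ single generators. On expanding, we find that it acts as $V_0+V_1+V_2$, where, uniformly in $a$,
\begin{itemize}
\item $V_0$ has degree $\leq|a|+c$,
\item $V_1$ has degree $\leq|a|+r+c$ and weight $\leq|a|+c-\kappa$,
\item $V_2$ has weight $\leq|a|+c-2\kappa$.
\end{itemize}
The monomials of $U_i^0$ have $|a|\leq c$, so they make small contributions to $G_i$. A term $\mu z^a$ of $\tilde U_i-U_i^0$ has $|a|\leq r$ and weight $\leq-\kappa$. Hence $\mu V_0\cdot1$ is small, and $\mu(V_1+V_2)\cdot1$ has weight $\leq c-2\kappa$. This proves the claim.

Suppose now that $\Phi'$ is an extension of $\Phi_s$ given by $\tilde U+p^sv$ with $v$ small, and write $\gamma(\Phi')=\tilde\gamma+p^s\alpha$. By \eqref{linear} and the claim, $L(\alpha)$ and $d\alpha$ are small. So $\alpha$ is small by Lemma~\ref{inverse}.

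Such an extension exists. Indeed $o(\Phi_s)=0$, the cocycle $(u_{ij})$ is small, and by \S\ref{complex} the differential has a $Z$-linear section on its image, which raises degrees by at most $c$. Apply the procedure in the proof of Proposition~\ref{step} to this extension. The forms $a$ which occur there add up to a single polynomial form $\sum_ig_iy_i^{p-1}dy_i$ with $g_i\in Z$. It is small, because $\gamma(\Phi_s)$ and $\gamma(\Phi')$ are. Using fixed cocycles for the classes $f^*[y_i^{p-1}dy_i]$, we represent its image under $f^*$ by a small cocycle. Subtracting this cocycle from $v$ gives an $\infty$-admissible extension $\Phi_{s+1}$ for which $v$, and hence $\alpha$, is small. Finally, $p^sv$ and $p^s\alpha$ have weight $\leq c-2\kappa\leq-\kappa$, which completes the induction.
\end{proof}

\section{Applications and concluding remarks}\label{last}

For $m=1$, condition (a) below is the hypothesis under which \cite[Thm.~3.10]{LT1} shows that $\varphi_Z$ is Poisson. The proof rests on Tsuchimoto's differential equations \cite{Ts05}, in the following form \cite[Cor.~3.9, Cor.~3.12, Prop.~3.15]{LT1}. For every $\varphi$ there is a polynomial form $g=\sum_ig_i\,dx_i$ such that
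$$
\frac{\partial^{p-1}}{\partial x_i^{p-1}}\Bigl(\sum_lF_{n+l}\frac{\partial F_l}{\partial x_i}\Bigr)=g_i^p+\frac{\partial^{p-1}g_i}{\partial x_i^{p-1}}
\qquad\text{and}\qquad d\beta=dg.
$$
By \eqref{cartier2}, this means that $\beta-g$ is closed and $\Ca(\beta-g)=-g$.

\begin{theorem}\label{degree}
Let $m\geq1$, and suppose that $\varphi$ lifts to $\An(W_m)$. Then $\ell(\varphi)=\infty$ in each of the following cases.
\begin{enumerate}[\rm(a)]
\item $\deg(u_l)+\deg(u_{n+l})<2p^m$ for $l=1,\dots,n$.
\item $p=2$ and $\deg(\varphi)\leq2^m$.
\end{enumerate}
In particular, every endomorphism of degree less than $p$ lifts to $\widehat A_n(W)$.
\end{theorem}

\begin{proof}
Suppose that $\ell=\ell(\varphi)$ is finite. By Theorem~\ref{main} we have $\ell\geq m$. The properties of $g$ and \eqref{cartier} give
$$
\delta_b(\beta)=\delta_b(g)\quad\text{if }\ord(b)=0,\qquad\qquad
\delta_{pb}(\beta)=\delta_{pb}(g)-\delta_b(g)^p\quad\text{for all }b\neq0.
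$$
Since $\nu(\beta)=\ell-1$, induction on $\ord(b)$ shows that $\delta_b(g)=\delta_b(\beta)$ for $\ord(b)\leq\ell-1$. Choose $b$ with $\ord(b)=\ell-1$ and $\delta_b(g)\neq0$. As $g$ is polynomial, there is a largest $j$ with $\delta_{p^jb}(g)\neq0$. Replacing $b$ by $p^{j+1}b$, we get
$$
\delta_b(\beta)\neq0,\qquad\ord(b)\geq m.
$$
The vector $b\in\NN^N$ has at least two nonzero entries, since otherwise $\beta_b$ would be a multiple of $b'$. Thus $|b|\geq2p^m$. Writing $F_i=\sum_aF_{i,a}x^a$, we have
\begin{equation}\label{coefficient}
\beta_b=\sum_l\sum_aF_{l,a}\,F_{n+l,b-a}\cdot a.
\end{equation}
The degree of $F_i$ in the variables $x$ equals $\deg(u_i)$, because the associated graded ring of $A$ is a domain. In case (a) it follows that $\beta_b=0$, a contradiction.

In case (b), we must have $b=2^m(e_i+e_j)$ for some $i\neq j$. Every $a$ contributing to \eqref{coefficient} has the form $a_ie_i+a_je_j$ with $a_i+a_j=2^m$. So $a\equiv a_ib'$ modulo $2$, and $\delta_b(\beta)=0$. This is again a contradiction.
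\end{proof}

These bounds cannot be improved. Tensoring with an identity map does not change $\beta$, so it is enough to give examples with $n=1$.

\begin{example}\label{sharp}
Let $q=p^m$ and $\vartheta=z_1z_2$, and put $w=\vartheta^p-\vartheta=x_1x_2$. Choose a factorization
$$
h(\vartheta):=\vartheta+w^{q/p}=\vartheta\,h_1(\vartheta)\,h_2(\vartheta)
$$
with $h_1,h_2$ monic, and let $r=\deg(h_1)$. Set
$$
u_1=h_1(\vartheta)\,z_1,\qquad u_2=z_2\,h_2(\vartheta).
$$
Then $u_1u_2=h(\vartheta)$ and $u_2u_1=h(\vartheta+1)=h(\vartheta)+1$. So we obtain an endomorphism $\varphi$ of $A_1(k)$ with
$$
\deg(u_1)=2r+1,\qquad\deg(u_2)=2q-2r-1.
$$
We have $F_i=H_i(w)x_i$, where $H_i(w)=\prod_{j\in\ZZ/p\ZZ}h_i(\vartheta-j)$. Hence $F_1F_2=h^p-h=w+w^q-w^{q/p}$, and
$$
\beta=(w^q-w^{q/p})\,\frac{dx_1}{x_1}+w\,H_2(w)\,H_1'(w)\,dw.
$$
All $\delta_b$ vanish on the last term. Therefore $\nu(\beta)=m-1$ and $\ell(\varphi)=m$.

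The choice $r=0$ is available over every $k$. It gives $z_1\mapsto z_1$, $z_2\mapsto z_2+z_1^{q-1}z_2^q$, and shows that (a) is optimal. For $q=p$ this is \cite[Example~3.11]{LT1}, and for $q=4$ it is the example in \cite[Remark~4.7]{LT2}.

If $m=1$, or if $k$ is algebraically closed, then $h$ splits and we may take $r=\lfloor(q-1)/2\rfloor$. This gives $\deg(\varphi)=q$ for odd $p$, and $\deg(\varphi)=q+1$ for $p=2$.
\end{example}

\begin{corollary}
Let $n,m\geq1$, and assume that $m=1$ or that $k$ is algebraically closed. The least degree of an endomorphism of $\An(k)$ which lifts to $W_m$ but not to $W_{m+1}$ is $p^m$ if $p$ is odd, and $2^m+1$ if $p=2$. \qed
\end{corollary}

For odd $p$, $m=1$ and $r=(p-1)/2$, Example~\ref{sharp} has degree $p$ and $\varphi(x_i)=(x_1x_2)^rx_i$. This map sends both coordinate axes to the origin, so $\varphi_Z$ is neither \'etale nor flat. Thus, for odd $p$, the bound $\deg(\varphi)<p$ of \cite{LT1} is also optimal for these two properties.

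Finally, Theorem~\ref{growth} does not assert that there is a lift to the uncompleted algebra $\An(W)$, and we do not determine when such a lift exists. It cannot exist for every $\varphi$ with $\ell(\varphi)=\infty$ unless the Dixmier conjecture fails for $A_1$. Indeed, the endomorphism $z_1\mapsto z_1$, $z_2\mapsto z_2+z_2^p$ has $\beta=x_2^p\,dx_1$ and hence infinite lifting length. It is injective but not surjective. A lift to $A_1(W)$ would have a nonzero cokernel without $p$-torsion, so it would give a non-surjective endomorphism of $A_1(W[1/p])$.

\begin{thebibliography}{99}

\bibitem{BKK05} A.~Belov-Kanel and M.~Kontsevich, \emph{Automorphisms of the Weyl algebra}, Lett. Math. Phys. \textbf{74} (2005), 181--199.

\bibitem{BKK07} A.~Belov-Kanel and M.~Kontsevich, \emph{The Jacobian conjecture is stably equivalent to the Dixmier conjecture}, Mosc. Math. J. \textbf{7} (2007), 209--218.

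\bibitem{Dodd} C.~Dodd, \emph{The $p$-cycle of holonomic $\mathcal D$-modules and quantization of exact algebraic Lagrangians}, arXiv:1510.05734.

\bibitem{Illusie} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem{Katz} N.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem{LTgraph} N.~Lauritzen and J.~F.~Thomsen, \emph{The graph of a Weyl algebra endomorphism}, arXiv:1904.03128.

\bibitem{LT1} N.~Lauritzen and J.~F.~Thomsen, \emph{Lifts of endomorphisms of Weyl algebras modulo $p^2$}, arXiv:2601.23110.

\bibitem{LT2} N.~Lauritzen and J.~F.~Thomsen, \emph{Hochschild cohomology and lifts of endomorphisms}, arXiv:2604.16636.

\bibitem{SV} A.~Stewart and V.~Vologodsky, \emph{On the center of the ring of differential operators on a smooth variety over $\ZZ/p^n\ZZ$}, Compos. Math. \textbf{149} (2013), 63--80.

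\bibitem{Tik} A.~Tikaradze, \emph{Hochschild cohomology of deformation quantizations over $\ZZ/p^n\ZZ$}, arXiv:1412.1147.

\bibitem{Ts03} Y.~Tsuchimoto, \emph{Preliminaries on Dixmier conjecture}, Mem. Fac. Sci. Kochi Univ. Ser. A Math. \textbf{24} (2003), 43--59.

\bibitem{Ts05} Y.~Tsuchimoto, \emph{Endomorphisms of Weyl algebra and $p$-curvatures}, Osaka J. Math. \textbf{42} (2005), 435--452.

\end{thebibliography}

\end{document}
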